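\documentclass[11pt,tbtags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\W}{W^{1,p}(\Omega)}
\newcommand{\aop}{\mathbf a}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[1]{\par\medskip\noindent{\slshape #1}\par\nopagebreak}

\begin{document}

\title[Neumann problems with $L^1$ data]{A short existence proof for
noncoercive Neumann problems with $L^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
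We give a short proof of the theorem of Betta, Guib\'e and Mercaldo on the
existence of a renormalized solution with null median for Neumann problems
modelled on
\[
\begin{cases}
-\Delta_p u-\diw(c(x)|u|^{p-2}u)=f&\text{in }\Om,\\
(|\D u|^{p-2}\D u+c(x)|u|^{p-2}u)\cdot\underline n=0&\text{on }\partial\Om,
\end{cases}
\]
with $f\in L^1(\Om)$. The assumptions and the conclusion are unchanged. A small
bounded zero order term selects the median, and one estimate on the truncations
is enough to pass to the limit.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with a class of nonlinear Neumann problems whose model is
\begin{equation}\label{model}
\begin{cases}
-\Delta_p u-\diw(c(x)|u|^{p-2}u)=f&\text{in }\Om,\\
(|\D u|^{p-2}\D u+c(x)|u|^{p-2}u)\cdot\underline n=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a bounded Lipschitz domain with outer normal
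$\underline n$, $1<p\le N$, and $f$ is a summable function with zero integral. The
coefficient $c$ has critical summability and arbitrary size, so that the operator
need not be coercive. Moreover, for $p$ near $1$ a solution need not be summable,
and it cannot be normalized by its mean value.

For Dirichlet problems with $L^1$ or measure data we refer to
\cite{BBGGPV,BG,DMOP}. Linear noncoercive Neumann problems are studied in
\cite{DV}, nonlinear ones with mixed boundary conditions in \cite{BeGu}, and
solutions with null median are constructed in \cite{ACMM} when $c=0$. The
existence of a renormalized solution with null median for the whole class is the
main result of Betta, Guib\'e and Mercaldo \cite[Theorem 4.1]{BGM}. Among later
works, \cite{BGM2} concerns uniqueness, \cite{AG} obtains the solution of the
linear problem from a finite volume scheme, and \cite{DKM} treats measure data for
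strongly monotone fields which do not depend on $u$. We know of no proof in full
generality other than the original one.

In \cite{BGM} the operator is first made strictly monotone, and approximate
solutions with null median are found by a fixed point argument in $L^p(\Om)$. A
logarithmic estimate shows that their limit $u$ is finite, and this is used to
prove the decay of the truncated energies. The energy densities are then shown to
converge weakly in $L^1(\Om)$, which allows one to pass to the limit in each term
of the renormalized equation.

We prove the same result, Theorem \ref{main} below, without the strictly monotone
perturbation, the fixed point map, the logarithmic estimate and the convergence of
the energy densities. This rests on three observations.

The first is that the median need not be imposed. We add to the equation the term
$T_{1/n}(u_n)$, the truncation of the unknown at height $1/n$. It tends to zero
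uniformly, so it can be regarded as a part of the datum. Its integral vanishes,
and since $nT_{1/n}$ approximates the sign function, the limit has null median.
Vanishing zero order terms are a standard device (see e.g.\
\cite[Section 6]{BGM}); what matters is this choice of the term.

The second is that the energy can be estimated before $u$ is known to be finite.
As in \cite{BeGu,BGM}, we split the lower order term at a level $R$ and absorb its
upper part. But this part only involves the set $\{R<|u|<\infty\}$, which decreases
to the empty set whatever $u$ is. One absorption therefore gives both the
finiteness of $u$ and the decay of the energy. A related use of shrinking level
sets, for Dirichlet problems with data in $W^{-1,p'}(\Om)$, is made in
\cite[Lemma 3.1]{FGMZ}. That paper also treats the principal part and the lower
order term as a single vector field, as we do.

The third is that it is easier to pass to the limit while the flux is still
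unidentified. The resulting identity is linear, and it holds for test functions of
the kind used in \cite{DMOP}, whose gradient vanishes where $|u|$ is large. One
choice of the test function identifies the flux and another gives the renormalized
equation. This order of the arguments is that of the classical monotonicity method
\cite{LL,Lions}; for renormalized solutions compare \cite{ABO}.

Section 2 contains the assumptions and the definition of solution. The approximate
problems are solved in Section 3, the theorem is proved in Section 4, and Section
5 contains two remarks. Besides Brouwer's theorem, we only use standard facts on
Lebesgue and Sobolev spaces.

\section{Assumptions and notion of solution}

We study the problem
\begin{equation}\label{pb}
\begin{cases}
-\diw(\aop(x,u,\D u)+\Phi(x,u))=f&\text{in }\Om,\\
(\aop(x,u,\D u)+\Phi(x,u))\cdot\underline n=0&\text{on }\partial\Om,
\end{cases}
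\end{equation}
in a bounded connected open set $\Om\subset\R^N$, $N\ge2$, with Lipschitz
boundary. Let $1<p\le N$. The Carath\'eodory functions
$\aop:\Om\times\R\times\R^N\to\R^N$ and $\Phi:\Om\times\R\to\R^N$ satisfy, for
a.e.\ $x\in\Om$ and all $s\in\R$, $\xi,\eta\in\R^N$, $k>0$,
\begin{gather}
\aop(x,s,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{ell}\\
(\aop(x,s,\xi)-\aop(x,s,\eta))\cdot(\xi-\eta)\ge0,\label{mon}\\
|\aop(x,s,\xi)|\le a_k|\xi|^{p-1}+b_k(x)\quad\text{if }|s|<k,\label{growth}\\
|\Phi(x,s)|\le c(x)(1+|s|^{p-1}).\label{phi}
\end{gather}
Here $\alpha>0$, $a_k>0$, $b_k\in L^{p'}(\Om)$ and $c\in L^q(\Om)$, where
$q=N/(p-1)$ if $p<N$ and $q>N/(N-1)$ if $p=N$. We may suppose $q$ finite. On the
datum we assume
\begin{equation}\label{comp}
f\in L^1(\Om),\qquad\int_\Om f\,dx=0.
\end{equation}

We write $\|\cdot\|_t$ for the norm of $L^t(\Om)$, and
$T_k(s)=\max(-k,\min(s,k))$ for $s\in[-\infty,+\infty]$. If $u$ is finite a.e.\ and
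all its truncations lie in $\W$, then $\D u$ is defined, as in \cite{BBGGPV}, by
$\D T_k(u)=\chi_{\{|u|<k\}}\D u$. The median of $u$ is
\begin{equation}\label{median}
\med(u)=\sup\{t\in\R:\ \meas\{u>t\}>\tfrac12\meas(\Om)\}.
\end{equation}

\begin{definition}[see \cite{BGM}]
A measurable function $u$, finite a.e.\ in $\Om$, is a renormalized solution to
\eqref{pb} if $T_k(u)\in\W$ for all $k>0$, if
\begin{equation}\label{decay}
\lim_{k\to+\infty}\frac1k\int_{\{|u|<k\}}\aop(x,u,\D u)\cdot\D u\,dx=0,
\end{equation}
and if
\begin{equation}\label{ren}
\int_\Om(\aop(x,u,\D u)+\Phi(x,u))\cdot(h(u)\D\varphi+h'(u)\varphi\D u)\,dx
=\int_\Om fh(u)\varphi\,dx
\end{equation}
for all compactly supported $h\in W^{1,\infty}(\R)$ and all
$\varphi\in\W\cap L^\infty(\Om)$.
\end{definition}

We shall work with the total flux. For $v\in\W$ and $k>0$ set
\[
\A(x,s,\xi)=\aop(x,s,\xi)+\Phi(x,s),\qquad \A_k[v]=\A(x,T_k(v),\D v).
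\]
The field $\A$ is monotone in $\xi$ by \eqref{mon}. Since $q>p'$, \eqref{growth}
and \eqref{phi} give
\begin{equation}\label{Agrowth}
|\A(x,T_k(s),\xi)|\le a_{k+1}|\xi|^{p-1}+d_k(x),\qquad d_k\in L^{p'}(\Om).
\end{equation}
Hence $v\mapsto\A_k[v]$ is a bounded and continuous map from $\W$ to
$(L^{p'}(\Om))^N$. Young's inequality gives
$|\Phi(x,s)\cdot\xi|\le\frac\alpha2|\xi|^p+\gamma(x)(1+|s|^p)$ with
$\gamma=C(\alpha,p)\,c^{p'}$. Therefore
\begin{equation}\label{Acoer}
\frac\alpha2|\xi|^p\le\frac12\aop(x,s,\xi)\cdot\xi
\le\A(x,s,\xi)\cdot\xi+\gamma(x)(1+|s|^p).
\end{equation}

We have $\gamma\in L^r(\Om)$ with $r=q/p'\in(1,\infty)$. The exponent $pr'$ equals
$Np/(N-p)$ if $p<N$, and it is finite if $p=N$. In both cases the
Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\|v-\bar v\|_{pr'}\le C\|\D v\|_p,\qquad v\in\W,
\end{equation}
holds, $\bar v$ being the mean value of $v$. The set $\Om$ enters the proofs only
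through its finite measure, this inequality and Rellich's theorem.

Let us call a measurable function $v:\Om\to[-\infty,+\infty]$ \emph{balanced} if
\[
\meas\{v>0\}\le\tfrac12\meas(\Om)\quad\text{and}\quad
\meas\{v<0\}\le\tfrac12\meas(\Om).
\]
If $v\in\W$ is balanced, then $|v-\bar v|\ge|\bar v|$ on at least half of $\Om$,
whence $\|\bar v\|_{pr'}\le2\|v-\bar v\|_{pr'}$. By \eqref{SP} there is a constant
$S$ such that
\begin{equation}\label{sob}
\|v\|_{pr'}^p\le S\|\D v\|_p^p\qquad\text{for every balanced }v\in\W.
\end{equation}

\section{An existence result for weak solutions}

We first recall Minty's argument \cite{LL,Lions}, in a form which serves both
here and in Section 4.

\begin{lemma}\label{minty}
Let $k>0$. Assume that $v_j\to v$ weakly in $\W$ and a.e.\ in $\Om$, that
$\A_k[v_j]\rightharpoonup\sigma$ weakly in $(L^{p'}(\Om))^N$, and that
\[
\lim_{j\to\infty}\int_\Om\A_k[v_j]\cdot\D v_j\,dx=\int_\Om\sigma\cdot\D v\,dx.
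\]
Then $\sigma=\A_k[v]$.
\end{lemma}

\begin{proof}
Let $G\in(L^p(\Om))^N$. By monotonicity,
\[
\int_\Om(\A_k[v_j]-\A(x,T_k(v_j),G))\cdot(\D v_j-G)\,dx\ge0.
\]
By \eqref{Agrowth} and dominated convergence, $\A(x,T_k(v_j),G)$ tends to
$\A(x,T_k(v),G)$ strongly in $(L^{p'}(\Om))^N$. Hence
\[
\int_\Om(\sigma-\A(x,T_k(v),G))\cdot(\D v-G)\,dx\ge0.
\]
Choose $G=\D v-t\psi$ with $t>0$, divide by $t$ and let $t\to0$. We get
$\int_\Om(\sigma-\A_k[v])\cdot\psi\,dx\ge0$ for all $\psi\in(L^p(\Om))^N$, and the
lemma follows.
\end{proof}

\begin{theorem}\label{weak}
Assume \eqref{ell}--\eqref{phi}. Let $n\ge1$, and let $g\in L^\infty(\Om)$ have
zero integral. Then there exists $v\in\W$ such that
\begin{equation}\label{weakeq}
\int_\Om\A_n[v]\cdot\D\varphi\,dx=\int_\Om(g-T_{1/n}(v))\varphi\,dx
\qquad\forall\varphi\in\W.
\end{equation}
\end{theorem}

\begin{proof}
We use Galerkin's method. Denote by $\langle Bv,\varphi\rangle$ the left-hand side
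of \eqref{weakeq} minus its right-hand side. The map $B:\W\to(\W)'$ is continuous.
We have $sT_{1/n}(s)\ge|s|/n-1/n^2$ and
$\int_\Om gv\,dx=\int_\Om g(v-\bar v)\,dx$, so \eqref{Acoer} and \eqref{SP} give
\[
\langle Bv,v\rangle\ge\frac\alpha2\|\D v\|_p^p+\frac1n\|v\|_1-C(1+\|\D v\|_p),
\]
with $C$ independent of $v$. Since $\|\D v\|_p+\|v\|_1$ is an equivalent norm on
$\W$, there is $\rho>0$ such that $\langle Bv,v\rangle>0$ when
$\|v\|_{\W}=\rho$.

Let $V_1\subset V_2\subset\cdots$ be finite dimensional subspaces with dense union
in $\W$. By Brouwer's theorem there is $v_j\in V_j$ with $\|v_j\|_{\W}\le\rho$ and
$\langle Bv_j,\varphi\rangle=0$ for all $\varphi\in V_j$. Along a subsequence,
$v_j\to v$ weakly in $\W$, strongly in $L^p(\Om)$ and a.e., and
$\A_n[v_j]\rightharpoonup\sigma$ weakly in $(L^{p'}(\Om))^N$. By density,
\eqref{weakeq} holds with $\sigma$ in place of $\A_n[v]$. Consequently
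\begin{align*}
\int_\Om\A_n[v_j]\cdot\D v_j\,dx&=\int_\Om(g-T_{1/n}(v_j))v_j\,dx\\
&\longrightarrow\int_\Om(g-T_{1/n}(v))v\,dx=\int_\Om\sigma\cdot\D v\,dx,
\end{align*}
and $\sigma=\A_n[v]$ by Lemma \ref{minty}.
\end{proof}

\section{Existence of a renormalized solution}

We can now prove the theorem of \cite{BGM}.

\begin{theorem}\label{main}
Under assumptions \eqref{ell}--\eqref{comp}, problem \eqref{pb} has a renormalized
solution $u$ with $\med(u)=0$.
\end{theorem}

\begin{proof}
There are five steps. We construct $u$ as a limit of weak solutions, estimate its
truncations and determine its median. Then we pass to the limit in the equation,
and finally we identify the flux. The letters $k,m,n$ denote positive integers.

\step{Step 1. Approximate problems and their limit.}

Let $u_n$ be given by Theorem \ref{weak} with $g=g_n=T_n(f)-\overline{T_n(f)}$, and
set $f_n=g_n-T_{1/n}(u_n)$. Then $f_n\to f$ in $L^1(\Om)$ by \eqref{comp}, and
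\begin{equation}\label{appr}
\int_\Om\A_n[u_n]\cdot\D\varphi\,dx=\int_\Om f_n\varphi\,dx
\qquad\forall\varphi\in\W.
\end{equation}
For $n\ge k$ put $\sigma_{k,n}=\A_k[T_k(u_n)]$. Almost everywhere in
$\{|u_n|<k\}$, both $\sigma_{k,n}$ and $\A_n[u_n]$ equal $\A(x,u_n,\D u_n)$. So the
test function $T_k(u_n)$ gives
\begin{equation}\label{energy}
\int_\Om\sigma_{k,n}\cdot\D T_k(u_n)\,dx=\int_\Om f_nT_k(u_n)\,dx.
\end{equation}
By \eqref{Acoer} and its consequence
$|\A\cdot\xi|\le\A\cdot\xi+2\gamma(1+|s|^p)$, we deduce
\begin{equation}\label{est}
\frac\alpha2\|\D T_k(u_n)\|_p^p\le M_n(k),\qquad
\int_\Om|\sigma_{k,n}\cdot\D T_k(u_n)|\,dx\le2M_n(k),
\end{equation}
where
\[
M_n(k)=\int_\Om|f_nT_k(u_n)|\,dx+\int_{\{|u_n|<k\}}\gamma(1+|u_n|^p)\,dx.
\]

For fixed $k$ the sequence $M_n(k)$ is bounded. Thus $T_k(u_n)$ is bounded in $\W$
and, by \eqref{Agrowth}, $\sigma_{k,n}$ is bounded in $(L^{p'}(\Om))^N$. By
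Rellich's theorem and a diagonal argument we pass to a subsequence along which,
for every $k$, both sequences converge weakly and $T_k(u_n)$ converges a.e. Then
$u_n$ converges a.e.\ to a measurable function $u:\Om\to[-\infty,+\infty]$, and
\begin{equation}\label{conv}
T_k(u_n)\rightharpoonup T_k(u)\ \text{ in }\W,\qquad
\sigma_{k,n}\rightharpoonup\sigma_k\ \text{ in }(L^{p'}(\Om))^N.
\end{equation}
In particular $T_t(u)\in\W$ for all real $t>0$, as $T_t=T_t\circ T_k$ for $k\ge t$.
The first integral in $M_n(k)$ converges. To the second, whose integrand is at
most $\gamma(1+k^p)$, we apply the reverse Fatou lemma. This yields
\begin{equation}\label{M}
\limsup_{n\to\infty}M_n(k)\le M(k):=
\int_\Om|fT_k(u)|\,dx+\int_{\{|u|\le k\}}\gamma(1+|u|^p)\,dx<\infty.
\end{equation}

Finally, $\varphi=1$ in \eqref{appr} shows that $\theta_n=nT_{1/n}(u_n)=T_1(nu_n)$
has zero integral. Since $1\pm\theta_n\ge0$ in $\Om$ and $1\pm\theta_n\to2$ a.e.\
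in $\{\pm u>0\}$, Fatou's lemma gives
\[
2\meas\{\pm u>0\}\le\liminf_{n\to\infty}\int_\Om(1\pm\theta_n)\,dx=\meas(\Om).
\]
Hence $u$ is balanced, and so are its truncations.

\step{Step 2. The function $u$ is finite a.e.\ and}
\begin{equation}\label{small}
\lim_{k\to\infty}\frac{M(k)}k=0.
\end{equation}
By \eqref{sob}, \eqref{est}, \eqref{M} and weak lower semicontinuity,
\begin{equation}\label{TkM}
\|T_k(u)\|_{pr'}^p\le C_0M(k),\qquad C_0=2S/\alpha.
\end{equation}
The sets $E_R=\{R<|u|<\infty\}$ decrease to the empty set as $R\to\infty$. We can
therefore fix $R>0$ such that $C_0\|\gamma\|_{L^r(E_R)}\le1/2$. For every $k$ the
set $\{|u|\le k\}$ is contained in $\{|u|\le R\}\cup E_R$. Hence, by H\"older's
inequality and \eqref{TkM},
\begin{align*}
\int_{\{|u|\le k\}}\gamma(1+|u|^p)\,dx
&\le(1+R^p)\|\gamma\|_1+\int_{E_R}\gamma|T_k(u)|^p\,dx\\
&\le(1+R^p)\|\gamma\|_1+\tfrac12M(k).
\end{align*}
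Inserting this in the definition of $M(k)$, we obtain
\begin{equation}\label{key}
M(k)\le2\int_\Om|fT_k(u)|\,dx+2(1+R^p)\|\gamma\|_1.
\end{equation}
In particular $M(k)=O(k)$, and \eqref{TkM} gives
$k^p(\meas\{|u|=\infty\})^{1/r'}=O(k)$. As $p>1$, $u$ is finite a.e. Then
$|T_k(u)|/k$, which is at most $1$, tends to zero a.e. So \eqref{small} follows
from \eqref{key} by dominated convergence.

\step{Step 3. The median of $u$ is zero.}

Since $u$ is balanced, $\meas\{u>t\}\le\frac12\meas(\Om)$ for all $t\ge0$. Suppose
that this also holds for some $t<0$. Since $\meas\{u\ge0\}\ge\frac12\meas(\Om)$,
each of the sets $\{u\ge0\}$ and $\{u\le t\}$ then has measure $\frac12\meas(\Om)$.
The function $\min(T_{|t|}(u),0)\in\W$ equals $0$ on the first set and $t$ on the
second. Its gradient thus vanishes a.e.\ although it is not constant, which
contradicts \eqref{SP}. Hence $\med(u)=0$. (The same argument applied to $-u$ shows
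that this remains true if the inequality between the measures in \eqref{median}
is not strict.)

\step{Step 4. If $w\in\W\cap L^\infty(\Om)$ and $\D w=0$ a.e.\ in $\{|u|\ge k\}$,
then}
\begin{equation}\label{lin}
\int_\Om\sigma_k\cdot\D w\,dx=\int_\Om fw\,dx.
\end{equation}
Let $h_m(s)=1-|T_m(s)|/m$. This function is positive for $|s|<m$ and zero
elsewhere. For $n\ge m\ge k$ we have
$h_k(u_n)\sigma_{m,n}=h_k(u_n)\sigma_{k,n}$. Since $h_k(u_n)\to h_k(u)$ boundedly
and a.e., \eqref{conv} gives $h_k(u)\sigma_m=h_k(u)\sigma_k$. Thus
$\sigma_m=\sigma_k$ a.e.\ in $\{|u|<k\}$, and
\begin{equation}\label{cons}
\sigma_m\cdot\D w=\sigma_k\cdot\D w\quad\text{a.e. in }\Om.
\end{equation}
Now take $\varphi=h_m(u_n)w$ in \eqref{appr}:
\[
\int_\Om h_m(u_n)(\sigma_{m,n}\cdot\D w-f_nw)\,dx
=\frac1m\int_\Om w\sign(u_n)\,\sigma_{m,n}\cdot\D T_m(u_n)\,dx.
\]
By \eqref{est}, the right-hand side is at most $2\|w\|_\infty M_n(m)/m$ in absolute
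value. On the left, $h_m(u_n)\D w\to h_m(u)\D w$ strongly in $(L^p(\Om))^N$ and
$h_m(u_n)f_n\to h_m(u)f$ in $L^1(\Om)$. Letting $n\to\infty$ and using
\eqref{conv}, \eqref{M} and \eqref{cons}, we get
\[
\Big|\int_\Om h_m(u)(\sigma_k\cdot\D w-fw)\,dx\Big|
\le2\|w\|_\infty\frac{M(m)}m.
\]
By Step 2, as $m\to\infty$ the right-hand side tends to zero and $h_m(u)\to1$ a.e.
Dominated convergence gives \eqref{lin}.

\step{Step 5. The function $u$ is a renormalized solution.}

By \eqref{energy}, and by \eqref{lin} with $w=T_k(u)$,
\begin{equation}\label{enlim}
\lim_{n\to\infty}\int_\Om\sigma_{k,n}\cdot\D T_k(u_n)\,dx
=\int_\Om fT_k(u)\,dx=\int_\Om\sigma_k\cdot\D T_k(u)\,dx.
\end{equation}
Lemma \ref{minty}, applied to the sequence $T_k(u_n)$, gives
$\sigma_k=\A_k[T_k(u)]$. In particular
\begin{equation}\label{ident}
\sigma_k=\aop(x,u,\D u)+\Phi(x,u)\quad\text{a.e. in }\{|u|<k\}.
\end{equation}

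Let $h$ and $\varphi$ be as in \eqref{ren}, and choose $k$ such that $h$ is
supported in $(-k,k)$. The function $w=h(u)\varphi=h(T_k(u))\varphi$ belongs to
$\W\cap L^\infty(\Om)$. Its gradient is $h(u)\D\varphi+h'(u)\varphi\D u$, which
vanishes a.e.\ in $\{|u|\ge k\}$. In view of \eqref{ident}, equality \eqref{lin}
for this $w$ is exactly \eqref{ren}.

Lastly, \eqref{Acoer}, \eqref{ident} and the second equality in \eqref{enlim} give
\[
0\le\int_{\{|u|<k\}}\aop(x,u,\D u)\cdot\D u\,dx\le2M(k).
\]
By \eqref{small}, condition \eqref{decay} holds along the integers. Since the
integral is nondecreasing in $k$, it holds along the reals as well.
\end{proof}

\section{Further remarks}

\begin{remark}
The convergence proved in Step 5 of \cite[Theorem 4.1]{BGM} was not needed above,
but it holds for our sequence too. With $v_n=T_k(u_n)$ and $v=T_k(u)$ it reads
\[
\lim_{n\to\infty}\int_\Om(\aop(x,v_n,\D v_n)-\aop(x,v_n,\D v))
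\cdot(\D v_n-\D v)\,dx=0.
\]
Indeed the first factor equals $\sigma_{k,n}-\A(x,v_n,\D v)$, and $\A(x,v_n,\D v)$
converges strongly in $(L^{p'}(\Om))^N$. It remains to expand the product and to
use \eqref{conv} and \eqref{enlim}.
\end{remark}

\begin{remark}
Inequalities \eqref{TkM} and \eqref{key} also give
$\meas\{|u|\ge k\}\le Ck^{-(p-1)r'}$. For $p<N$ this is the usual Marcinkiewicz
estimate with exponent $N(p-1)/(N-p)$. The constant depends on the level $R$, which
was chosen after $u$. Thus, unlike the logarithmic estimate, Step 2 does not give a
bound which is explicit in terms of the data. No such bound is required for
existence.
\end{remark}

\end{document}
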